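\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\snr}{\bar{\gamma}}
\newcommand{\Tp}{\mathsf{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{The Capacity Potential of Large Cooperative Networks with Unknown Time-Varying Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the capacity per cell of a large network in which all nodes may cooperate, but the Rayleigh fading is not known in advance. Lozano, Heath, and Andrews showed that standard signaling then meets a ceiling which no transmit power can lift. We determine whether the capacity itself has such a ceiling. Let $\alpha=\eta/d-1$, where $\eta$ is the path-loss exponent and $d$ is the dimension of the network. In block fading with coherence length $T$ the ceiling holds for all inputs, and the capacity per cell is $\log(1+\min\{\mathrm{SNR},T^{\alpha}\})$ to within a constant. In stationary fading with a band-limited Doppler spectrum, including the Jakes and rectangular spectra, there is no ceiling. The capacity per cell is then asymptotic to $(1-2f_dT_d)\,\alpha\log\log\mathrm{SNR}$, where $f_d$ is the maximum Doppler frequency and $T_d$ is the symbol period.

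Both results bear on one question: when arbitrarily many links share the same observations, can power alone drive the correlation between the channels and their estimates to one?
\end{abstract}

\section{Introduction}

Joint processing across base stations is regarded as the basic remedy for inter-cell interference \cite{wyner,gesbert}. If the channels are known, it turns the network into one large multi-antenna link, and the rate of every cell grows with the logarithm of the signal-to-noise ratio (SNR).

This conclusion rests on perfect channel state information (CSI). A receiver in a large network hears an unlimited number of transmitters, but has only a limited number of observations before the fading changes. Lozano, Heath, and Andrews \cite{lha} argued that the spectral efficiency therefore saturates as the power grows, even under full cooperation. They established this for pilot-assisted reception, and for noncoherent reception of independent and identically distributed (i.i.d.) Gaussian signals. For pilot-assisted estimation, block fading and rectangular Doppler spectra are essentially interchangeable \cite{jindal}, which suggests that both models have the same ceiling.

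These are statements about particular signals, and in time-varying channels the choice of signaling and decoding matters. For instance, nonlinear decoding can achieve a larger pre-log than training \cite{morgenshtern,karzand}. Results that hold for all inputs concern a fixed number of antennas \cite{zheng,lapidoth,lapnet}, as do the achievable rates of \cite{etkin,asyhari}. Their error terms depend on that number, so they do not apply when the network grows first. To our knowledge, it has remained open whether the \emph{capacity} per cell saturates.

Our analysis is related to work of Michalopoulos, Chatzidiamantis, Schober, and Karagiannidis \cite{source}. In a study of relay selection, they treated the correlation $\rho$ between a channel and its estimate as a function of the SNR. They obtained its speed of convergence from the noisy prediction error of a band-limited process, and derived the high-SNR performance from that speed. The same prediction error appears in our treatment of band-limited fading. We make three contributions.

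\begin{itemize}
\item In block fading, we prove saturation for arbitrary inputs, and find the capacity per cell to within a constant that depends on neither the SNR nor the coherence length.

\item In band-limited Doppler fading, we show that saturation is false. A pair of linear filters exchanges transmit power for a narrower Doppler spectrum, so that a growing number of links can be tracked with $\rho\to1$.

\item We prove a converse with the same leading constant. It uses the prediction error of an auxiliary band-limited channel to bound the entropy of the received signals.
\end{itemize}

Double-logarithmic growth obtained from geometrically spaced power levels is known for other noncoherent channels \cite{lapnet,koch}, and our filters are related to that device. In those works it is the log-amplitude of the signal that carries the information. Here the growth comes from coherent detection over an increasing number of links.

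Thus, two fading models that agree for pilot-assisted estimation lead to different capacity laws. The main theorem is stated in Section~\ref{sec:main} and illustrated in Section~\ref{sec:num}. It relies on the analysis of block fading in Section~\ref{sec:block} and of band-limited fading in Section~\ref{sec:band}. Both lower bounds use the imperfect CSI model of Section~\ref{sec:csi}. We begin with the system model.

\section{System Model}

Consider $N=N_0^d$ cells located at the points of $\{1,\dots,N_0\}^d$. Each cell has one single-antenna transmitter and one single-antenna receiver.

\subsubsection*{Channel Model}
In slot $\tau$, receiver $i$ observes
\begin{equation}
y_i(\tau)=\sum_j\sqrt{g_{ij}}\,h_{ij}(\tau)x_j(\tau)+z_i(\tau),\qquad g_{ij}=(1+|i-j|)^{-\eta}.
\end{equation}
Here $|\cdot|$ is the maximum norm, $\eta>d$, and the noise is i.i.d.\ $\CN(0,1)$. We write
\[
\alpha=\eta/d-1,\qquad \Gamma=\sum_{u\in\mathbb{Z}^d}(1+|u|)^{-\eta}<\infty .
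\]
The processes $h_{ij}$ are independent, circularly symmetric Gaussian, and of unit variance. We consider two models for their time variation.

In \emph{block fading}, $h_{ij}$ is constant over blocks of $T$ slots and independent across blocks.

In \emph{band-limited fading}, $h_{ij}$ is stationary. Its spectral density $f$ vanishes outside $[-\lambda/2,\lambda/2]$, where $\lambda=2f_dT_d\in(0,1)$. Inside the band,
\begin{equation}\label{eq:edge}
c_1(\lambda/2-|\nu|)^{\beta}\le f(\nu)\le c_2(\lambda/2-|\nu|)^{\beta}
\end{equation}
for some $c_1,c_2>0$ and $\beta\in(-1,0]$. The rectangular spectrum has $\beta=0$, and the Jakes spectrum has $\beta=-1/2$.

\subsubsection*{Cooperation and Capacity}
Let $X$ and $Y$ collect all inputs and outputs over $n$ slots, and let $H$ denote the fading. The nodes know only the law of $H$, and there is no feedback. The transmitters encode jointly, subject to $\sum_{j,\tau}\E|x_j(\tau)|^2\le Nn\snr$, and the receivers decode jointly. As is customary for ergodic fading \cite{moser}, capacity is defined through mutual information. The capacity per cell is
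\begin{equation}\label{eq:cap}
C(\snr)=\limsup_{N\to\infty}\ \limsup_{n\to\infty}\ \sup_{X}\frac{I(X;Y)}{Nn}.
\end{equation}
Our lower bounds hold for every $N$, and with $\liminf$ over $n$. They use independent transmitters of power $\snr$ each, so all results also hold for the cellular uplink.

\subsubsection*{Notation}
Logarithms are to base two, and $\circ$ is the entrywise product. By the Schur product theorem, multiplying entrywise by a positive semidefinite matrix preserves the order $\preceq$. For an integrable function $s\ge0$, $\Tp_s$ is the $n\times n$ matrix with entries $\int s(\nu)e^{2\pi\ii\nu(\tau-\tau')}d\nu$. The uniform density on $[-w/2,w/2]$ is $\chi_w$. Constants implied by $O(\cdot)$ depend only on $d$, $\eta$, and $f$, unless stated otherwise.

\subsubsection*{Clusters}
The converse proofs use cubes $\cC$ of $m=r^d$ cells. Let $\Delta_j$ be the distance from cell $j$ to $\cC$, and let $\hat g_j=r^{-d}(1+\Delta_j/r)^{-\eta}$. Then
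\begin{equation}\label{eq:geo}
\frac1m\sum_{i\in\cC}g_{ij}\le2^{\eta}\Gamma\hat g_j,\qquad\quad \hat g_j\le m^{\alpha}g_{ij}\quad\text{for all }i\in\cC .
\end{equation}
For the first inequality, bound the average by $\Gamma/m$ if $\Delta_j\le r$, and by $\Delta_j^{-\eta}$ otherwise. The second follows from $1+|i-j|\le r+\Delta_j$.

We cover the network by $\lceil N_0/r\rceil^d$ such cubes, allowing overlaps in the last layer. Each cell lies in at most $2^d$ cubes, and their sizes add up to $N(1+o(1))$ as $N\to\infty$. We order them so that consecutive cubes differ by a translation of length at most $r$. The weights $\hat g_j$ of consecutive cubes then differ by a factor of at most $2^\eta$.

\section{\label{sec:csi}Imperfect CSI Model}

We model an estimate of a unit-variance coefficient $h$ as $h+s\epsilon$, where $\epsilon\sim\CN(0,1)$ is independent of everything else. The correlation coefficient between the two squared envelopes is $\rho=1/(1+s^2)$. The receivers are not given these estimates for free. The following lemma charges for them, by a standard use of the chain rule (cf.\ \cite{rusek}).

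\subsection{Rate Attained with Given Estimates}

\begin{lemma}\label{lem:rate}
Let the inputs be functions of i.i.d.\ $\CN(0,1)$ symbols $\xi_j(k)$, $k\le n'$, and let $\tilde y(k)\in\mathbb{C}^N$ be functions of $Y$. Let $\Theta$ be a function of $H$ and of independent auxiliary noise. Let $\hat H(k)$ be $N\times N$ matrices determined by $\Theta$. Suppose that each $\hat H(k)$ has independent circularly symmetric Gaussian entries, some possibly zero, with variance at least one on the diagonal. If
\[
\sum_k\E\|\tilde y(k)-\hat H(k)\xi(k)\|^2\le Nn'\sigma^2,
\]
then
\begin{equation}
I(X;Y)\ge Nn'\left(\log\sigma^{-2}-1\right)-I(\Theta;H).
\end{equation}
\end{lemma}

\begin{proof}
We have $I(X;Y)\ge I(\xi;\tilde y)\ge I(\xi;\tilde y|\Theta)-I(\Theta;\tilde y|\xi)$, and the last term is at most $I(\Theta;H)$ by data processing. A change of variables and the Gaussian maximum-entropy bound give
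\[
h(\xi|\tilde y,\Theta)\le Nn'\log(\pi e\sigma^2)-\sum_k\E\log|\det\hat H(k)|^2 .
\]
For $\zeta\sim\CN(0,1)$ and any constant $c$, Jensen's formula gives $\E\log|\zeta+c|^2\ge\E\log|\zeta|^2>-1$. The determinant is affine in its first diagonal entry, with the complementary minor as coefficient. Induction on $N$ therefore yields $\E\log|\det\hat H(k)|^2\ge-N$. Since $h(\xi|\Theta)=Nn'\log\pi e$, the claim follows.
\end{proof}

\subsection{Block Fading}

One estimate per block costs $\log(1+s^{-2})$ bits per link. At a bounded cost per slot, a receiver can therefore track a number of links of order $T$, whatever the SNR.

\subsection{Time-Varying Channels}

Suppose that a process with spectral density $S$ is estimated in every slot. By Szeg\H{o}'s theorem \cite{szego}, the cost per slot converges to
\begin{equation}\label{eq:cost}
J=\int_{-1/2}^{1/2}\log\left(1+\frac{S(\nu)}{s^2}\right)d\nu=\log\left(1+\frac{\sigma_e^2}{s^2}\right).
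\end{equation}
Here $\sigma_e^2$ is the error of predicting the process from its infinite noisy past, the quantity used in \cite{source,lapidoth}. For $S=f$ we have $J\sim\lambda\log\frac{1}{1-\rho}$ as $\rho\to1$. Again only a bounded number of links is affordable. To track more links in this way, the spectrum itself must depend on the SNR.

\section{\label{sec:block}Capacity Analysis in Block Fading}

The lower bound below is of the kind familiar from \cite{lha}. The point of the lemma is that the upper bound holds for all inputs.

\begin{lemma}\label{lem:block}
In block fading, $C(\snr)=\log(1+\min\{\snr,T^\alpha\})+O(1)$.
\end{lemma}

\begin{proof}
\emph{Lower bound.} Take $x=\sqrt{\snr}\,\xi$, $\tilde y=y/\sqrt{\snr}$, and $r=T^{1/d}$. For $|i-j|\le r$, let $\Theta_{ij}$ be one estimate of $h_{ij}$ per block, with $s_{ij}^2=(1+r)^{-\eta}/g_{ij}$. Put $\hat H_{ij}=\sqrt{g_{ij}}\Theta_{ij}$ for these links, and $\hat H_{ij}=0$ for the others. The estimation errors and the untracked links each contribute $O(r^{d-\eta})$ to $\sigma^2$, so $\sigma^2=O(T^{-\alpha})+1/\snr$. The cost per block and receiver is at most
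\[
\sum_{|u|\le r}\log\left(1+\Big(\frac{1+r}{1+|u|}\Big)^{\eta}\right)=O(r^d)=O(T).
\]
Lemma~\ref{lem:rate} and $C\ge0$ give the bound.

\emph{Upper bound.} The received power gives $C\le\log(1+\Gamma\snr)$. It remains to prove $C\le\alpha\log T+O(1)$. The channel is memoryless across blocks, so we take $n=T$. Given $X$, the vectors $y_i\in\mathbb{C}^T$ are independent Gaussians with covariances $K_i=I+\sum_jg_{ij}x_jx_j^*$.

Use cubes of side $r=\lceil(2T)^{1/d}\rceil$. For the $c$th cube, let $\hat K_c=I+\sum_j\hat g_jx_jx_j^*$. Give the receivers $m$ additional vectors $V_c$, which given $X$ are i.i.d.\ $\CN(0,\hat K_c)$ and independent of everything else. Let $W_c$ be their sample covariance. The mean of the inverse Wishart law \cite{tulino} and Jensen's inequality give
\[
\E[W_c^{-1}|X]=\tfrac{m}{m-T}\hat K_c^{-1}\preceq2\hat K_c^{-1},\qquad \E\log\det W_c\le\E\log\det\hat K_c .
\]
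Let $y$ be $\CN(0,K)$ given $X$, and conditionally independent of $V_c$. Bounding $h(y|V_c)$ with the density $\CN(0,W_c)$, we obtain
\begin{equation}\label{eq:wishart}
I(X;y|V_c)\le\E\log\frac{\det\hat K_c}{\det K}+2(\log e)\,\E\tr(\hat K_c^{-1}K).
\end{equation}

Since $2^{-\eta}\hat K_c\preceq\hat K_{c+1}\preceq2^\eta\hat K_c$, \eqref{eq:wishart} gives $I(X;V_{c+1}|V_c)=O(mT)$. For the receivers in the $c$th cube, \eqref{eq:geo} gives $\hat K_c\preceq m^\alpha K_i$ and $\sum_iK_i\preceq2^\eta\Gamma m\hat K_c$. Hence
\[
\sum_{i\in\cC}I(X;y_i|V_c)\le mT(\alpha\log m+O(1)).
\]
Finally, $I(X;V_1)\le mT\log(1+N\snr)=o(N)$. By conditional independence, $I(X;Y)$ is at most the sum of all these terms. Dividing by $NT$ and using $m=O(T)$ completes the proof.
\end{proof}

\section{\label{sec:band}Capacity Analysis in Band-Limited Fading}

\subsection{Lower Bound: Narrowing the Doppler Spectrum}

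Let each transmitter apply a filter with response $e^{-a\nu}$, and each receiver a filter with response $e^{a\nu}$. A path with Doppler shift $\nu_0$ is then weighted by $e^{a\nu_0}$. For large $a$, only the paths within about $1/a$ of the upper band edge matter. The price is a power loss that is exponential in $a$.

\begin{lemma}\label{lem:low}
In band-limited fading, for large $\snr$,
\[
C(\snr)\ge(1-\lambda)\,\alpha\,(\log\log\snr-2\log\log\log\snr)-O(1).
\]
\end{lemma}

\begin{proof}
Let $W=1-\lambda$, $n'=\lfloor Wn\rfloor$, $a=\frac14\ln\snr$, and $p=\snr e^{-a}$. Define
\[
\varphi(t)=\frac1W\int_{-W/2}^{W/2}e^{-a\nu}e^{2\pi\ii\nu t}d\nu,\qquad
\psi(t)=\int_{-1/2}^{1/2}e^{a\nu}e^{2\pi\ii\nu t}d\nu,\qquad
\Omega=\int f(\nu)e^{2a\nu}d\nu .
\]
Since $f$ is bounded below on its band, $\Omega\ge c\,e^{a\lambda}/a\ge1$ for large $a$, with $c>0$ a constant. We use
\[
x_j(\tau)=\sqrt p\sum_{k=1}^{n'}\xi_j(k)\varphi(\tau-k/W),\qquad
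\tilde y_i(k)=\frac{1}{\sqrt{p\Omega}}\sum_{\tau=1}^{n}\psi(k/W-\tau)\,y_i(\tau).
\]
By Parseval's identity, the mean energy of $x_j$ is at most $pe^an'/W\le n\snr$.

\emph{The equivalent channel.} Fix $|\nu_0|\le\lambda/2$. The spectrum of the sequence $e^{2\pi\ii\nu_0\tau}\varphi(\tau-t')$ is supported in $|\nu-\nu_0|\le W/2$, so there is no aliasing. Parseval's identity gives
\begin{equation}\label{eq:tilt}
\sum_{\tau\in\mathbb{Z}}\psi(t-\tau)e^{2\pi\ii\nu_0\tau}\varphi(\tau-t')=e^{a\nu_0}e^{2\pi\ii\nu_0t}\sinc(W(t-t')),
\end{equation}
where $\sinc u=\sin(\pi u)/(\pi u)$. Insert the spectral representation $h_{ij}(\tau)=\int e^{2\pi\ii\nu\tau}d\zeta_{ij}(\nu)$, and take $t=k/W$ and $t'=k'/W$. We obtain
\begin{equation}\label{eq:equiv}
\tilde y_i(k)=\sum_j\sqrt{g_{ij}}\,\tilde h_{ij}(k)\xi_j(k)+\tilde z_i(k)+e_i(k),\qquad
\tilde h_{ij}(k)=\frac{1}{\sqrt\Omega}\int e^{a\nu}e^{2\pi\ii\nu k/W}d\zeta_{ij}(\nu).
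\end{equation}
The processes $\tilde h_{ij}$ are independent, stationary, Gaussian, and of unit variance. The filtered noise $\tilde z_i(k)$ has variance at most $e^a/p=\snr^{-1/2}$.

The term $e_i(k)$ accounts for the slots outside $\{1,\dots,n\}$, which appear in \eqref{eq:tilt} but are not used. For fixed $a$, both $\varphi(t)$ and $\psi(t)$ are $O(1/(1+|t|))$. Hence
\[
\sum_k\sum_{\tau\notin[1,n]}|\varphi(\tau-k/W)|^2=O(\log n),
\]
and the same holds for $\psi$. The Cauchy--Schwarz inequality gives $\sum_k\E|e_i(k)|^2=O(\log^2n)$. The constants here depend on $a$, but the contribution per symbol vanishes as $n\to\infty$.

\emph{The estimates.} Choose $r$ with $r^d=a/\ln^2a$, and let $s^2=r^{d-\eta}$. For $|i-j|\le r$, put $\Theta_{ij}(k)=\tilde h_{ij}(k)+s\epsilon_{ij}(k)$ and $\hat H_{ij}=\sqrt{g_{ij}}\Theta_{ij}$. Put $\hat H_{ij}=0$ otherwise. By \eqref{eq:equiv}, for large $n$ we may take $\sigma^2=O(r^{d-\eta})$.

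To bound the cost \eqref{eq:cost}, let $u=(\eta/d+2)(\ln a)/(2a)$. Split the spectral density of $\tilde h_{ij}$ as $S_1+S_2$, where $S_1$ comes from the Doppler shifts $\nu\ge\lambda/2-u$. Then $S_1$ has mass at most one and is supported on an arc of length $u/W$. The mass of $S_2$ is at most $e^{a\lambda-2au}/\Omega=O(a^{-\eta/d-1})$. Since $s^{-2}\le a^{\eta/d}$, Jensen's inequality gives
\[
J\le\frac uW\log\left(1+\frac{W}{us^2}\right)+\frac{\log e}{s^2}\int S_2=O\left(\frac{\ln^2a}{a}\right).
\]
Each receiver tracks $O(r^d)$ links, so $I(\Theta;H)=O(Nn')$ for large $n$. Lemma~\ref{lem:rate} now gives $C\ge W\alpha\log(a/\ln^2a)-O(1)$.
\end{proof}

\subsection{Upper Bound: The Entropy of a Cluster}

Given $X$, the vectors $y_i\in\mathbb{C}^n$ are independent Gaussians with covariances
\[
K_i=I+\Tp_f\circ B_i,\qquad B_i=\sum_jg_{ij}x_jx_j^* .
\]
The argument of Section~\ref{sec:block} fails here, because $n\to\infty$ and the sample covariance of $m$ vectors is singular. The next lemma takes its place. From now on $k=\lceil\sqrt{\log m}\,\rceil$, and $m$ exceeds a constant. We assume that $2^{\lceil\log m\rceil}$ divides $n$, which can be arranged by appending silent slots.

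\begin{lemma}\label{lem:entropy}
Let $K=I+\Tp_f\circ B$, where $B\succeq0$ is a function of $X$, and let $\kappa=\log(2+\E\tr K/n)<\infty$. Let $U$ be a random $m\times n$ matrix. Suppose that, given $X$, its rows are independent circularly symmetric Gaussian vectors, each with covariance $\succeq K$, and that the average of these covariances is $\preceq2K$. Then
\begin{equation}\label{eq:entropy}
h(U)\le m\,\E\log\det(\pi eK)+\mathcal{E},\qquad \mathcal{E}=O\big(mn\log\log m+4^kn\kappa\big).
\end{equation}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:entropy}.
\end{proof}

\subsection{Upper Bound: The Information Received by a Cluster}

\begin{lemma}\label{lem:cluster}
Let $Y_\cC$ be the outputs of a cube of $m$ cells. Let $\bar K$ be the average of their covariances $K_i$, and let $\kappa=\log(2+\E\tr\bar K/n)$. Then
\begin{equation}\label{eq:cluster}
I(X;Y_\cC)\le mn(1-\lambda)\,\alpha\log m+O\big(mn\log\log m+4^kn\kappa\big).
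\end{equation}
\end{lemma}

\begin{proof}
Let $D_i$ be the diagonal part of $K_i$. Let $\Lambda_i$ be obtained by rounding the diagonal entries of $D_i$ up to powers of two, and let $\Lambda=(\Lambda_i)_{i\in\cC}$. For adjacent receivers, the exponents differ by at most $\eta+1$. For any one receiver, they are nonnegative integers with average mean at most $1+\log m+\kappa$. The entropy of such an integer is at most one plus its mean. Hence the entropy of $\Lambda$ is $O(mn+n\kappa)$.

Given $X$, draw $V_i\sim\CN(0,\bar K)$ and $Q_i\sim\CN(0,\Lambda_i)$ for $i\in\cC$, independently of each other and of $Y$. Put $Z=Y_\cC+V$ and $S=V+Q$. Lemma~\ref{lem:entropy} applies with $K=\bar K$ to both $V$ and $Z$. In particular, $I(X;V)\le\mathcal{E}$. Since $Q$ is independent of $(Y_\cC,V)$ given $\Lambda$,
\begin{align*}
h(Y_\cC|V,\Lambda)&=h(Z|V,Q,\Lambda)\le h(Z|S,\Lambda)\\
&=h(Z|\Lambda)+h(S|Z,\Lambda)-h(S|\Lambda)\\
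&\le h(Z)+h(Q-Y_\cC|\Lambda)-h(S|X).
\end{align*}
Here $h(Q-Y_\cC|\Lambda)\le\sum_i\E\log\det(2\pi e\Lambda_i)$ and $h(S|X)=\sum_i\E\log\det(\pi e(\bar K+\Lambda_i))$. Substitute these in
\[
I(X;Y_\cC)\le I(X;V,\Lambda)+h(Y_\cC|V,\Lambda)-h(Y_\cC|X).
\]
Up to the error term in \eqref{eq:cluster}, we find that $I(X;Y_\cC)$ is at most $\sum_i\E\,\Psi_i$, where
\[
\Psi_i=\log\frac{\det\bar K\,\det\Lambda_i}{\det(\bar K+\Lambda_i)\det K_i}=-\log\det\big((\bar K^{-1}+\Lambda_i^{-1})K_i\big).
\]

By \eqref{eq:geo}, $\bar K\preceq AK_i$ with $A=2^\eta\Gamma m^\alpha$. Therefore
\[
\Psi_i\le-\log\det\big(A^{-1}I+\tfrac12D_i^{-1}K_i\big).
\]
Let $K_i^0=I+\Tp_{\chi_\lambda}\circ B_i$, whose diagonal part is also $D_i$. By \eqref{eq:edge}, $K_i\succeq cK_i^0$ for a constant $c\in(0,1]$. Since $\Tp_{\chi_\lambda}\preceq I/\lambda$, we also have $K_i^0\preceq D_i/\lambda$. Thus the eigenvalues $\mu_1,\dots,\mu_n$ of $\lambda D_i^{-1}K_i^0$ lie in $[0,1]$ and add up to $\lambda n$. By concavity, $\log(A^{-1}+\mu)\ge-(1-\mu)\log A$ for $\mu\in[0,1]$. Consequently,
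\[
\Psi_i\le n\log\frac2c-\sum_t\log(A^{-1}+\mu_t)\le n\log\frac2c+n(1-\lambda)\log A ,
\]
which proves \eqref{eq:cluster}.
\end{proof}

\section{\label{sec:main}High-SNR Analysis}

\subsection{Capacity per Cell}

The preceding bounds combine into the main result.

\begin{theorem}\label{thm}
Let $\alpha=\eta/d-1>0$.

(i) In block fading, uniformly in $\snr>0$ and $T\ge1$,
\begin{equation}
C(\snr)=\log\big(1+\min\{\snr,T^\alpha\}\big)+O(1).
\end{equation}

(ii) In band-limited fading satisfying \eqref{eq:edge}, as $\snr\to\infty$,
\begin{equation}\label{eq:main}
C(\snr)=(1-2f_dT_d)\,\alpha\log\log\snr+O\big(\sqrt{\log\log\snr}\,\big).
\end{equation}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:thm}.
\end{proof}

\subsection{On the Potential of Cooperation}

\subsubsection{Block Fading}
The ceiling identified in \cite{lha} belongs to the channel. Neither a different input distribution nor joint encoding across transmitters raises it above $\alpha\log T+O(1)$.

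\subsubsection{Band-Limited Fading}
The capacity per cell is unbounded, although its pre-log is zero. In the scheme of Lemma~\ref{lem:low}, each receiver tracks $(\log\snr)^{1-o(1)}$ links, with
\[
1-\rho=(\log\snr)^{-\alpha+o(1)} .
\]
The rate is $(1-2f_dT_d)\log\frac{1}{1-\rho}-O(1)$, so the speed at which $\rho$ tends to one sets the performance, as in \cite{source}. In effect, the coherence length grows like $\log\snr$.

\subsubsection{The Role of the Doppler Spread}
The factor $1-2f_dT_d$ is also the prediction exponent of \cite{source} and the single-link pre-log of \cite{lapidoth}. In our scheme it is the fraction of the band that remains after leaving a guard against aliasing. Lemma~\ref{lem:cluster} shows that no scheme avoids this loss.

\section{\label{sec:num}Numerical Examples and Discussion}

Table~\ref{tab} evaluates two quantities for a planar network with $\eta=4$ and $f_d=100$~Hz. The first is the coefficient in \eqref{eq:main}. The second is the SNR at which the width $1/(2a)=2/\ln\snr$ of the narrowed spectrum equals the original width $\lambda$. Below that SNR, the filters of Lemma~\ref{lem:low} change the fading little. The entries are values of these formulas and are not simulated rates.

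\begin{table}[h]
\centering
\caption{Growth coefficient and onset of Doppler narrowing for $d=2$ and $\eta=4$.}
\label{tab}
\begin{tabular}{|c|c|c|c|}
\hline
$T_d$ & $\lambda$ & Coefficient of $\log\log\snr$ & SNR at which $2/\ln\snr=\lambda$\\ \hline
3 ms & 0.6 & 0.4 & 14 dB\\ \hline
2 ms & 0.4 & 0.6 & 22 dB\\ \hline
1 ms & 0.2 & 0.8 & 43 dB\\ \hline
0.05 ms & 0.01 & 0.99 & 869 dB\\ \hline
\end{tabular}
\end{table}

The last row shows that, in slow fading, narrowing begins far beyond any practical power. The scheme therefore does not challenge the engineering conclusions of \cite{lha}. It shows that, for Doppler fading, those conclusions cannot be turned into a power-independent bound on capacity.

\section{Conclusions}

We determined the high-SNR capacity per cell of a large, fully cooperative network without prior CSI. In block fading it saturates at $(\eta/d-1)\log T+O(1)$. In band-limited Doppler fading it grows as $(1-2f_dT_d)(\eta/d-1)\log\log\mathrm{SNR}$. The difference arises because a sharp edge in the Doppler spectrum allows power to be exchanged for predictability.

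\appendices

\section{\label{app:broad}Broadening the Doppler Spectrum}

Fix $B\succeq0$, and let $\Phi(s)=\log\det(I+\Tp_s\circ B)$. We use four properties.

\begin{itemize}
\item[(P1)] $\Phi$ is nondecreasing, and $\Phi(cs)\le\Phi(s)+n\log c$ for $c\ge1$.
\item[(P2)] For $e\ge0$, the increment $\Phi(s+e)-\Phi(s)$ is nonincreasing in $s$. This holds because $\log\det(I+K^{-1}E)$ is nonincreasing in $K$ for $E\succeq0$.
\item[(P3)] $\Phi$ is invariant under translation of $s$, which conjugates $\Tp_s\circ B$ by a diagonal unitary matrix.
\item[(P4)] If $\int s\le1$, then $\Phi(s)\le\Sigma:=\sum_\tau\log(1+B_{\tau\tau})$, by Hadamard's inequality.
\end{itemize}

\begin{lemma}\label{lem:broad}
For all sufficiently small $w$, uniformly in $n$ and $B$,
\[
\Phi(f*\chi_w)\le\Phi(f)+O\big(n\log\log(1/w)+w\Sigma\big).
\]
\end{lemma}

\begin{proof}
Let $q=\lceil\log(1/w)\rceil$, $t=qw\le\lambda/2$, and $v=t^\beta\in[1,1/w]$. Let $e_+$ and $e_-$ be the indicators of the two intervals of length $w$ that adjoin the band from outside.

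By \eqref{eq:edge}, $f*\chi_w=O(f)$ at points of the band whose distance from the edges is at least $w$. Within distance $w$ of an edge, $f*\chi_w=O(w^\beta)$. This is $O(f)$ inside the band and $O(qv)$ outside it. Hence, for a large enough constant $c$,
\[
f*\chi_w\le cq\,(cf+ve_++ve_-).
\]
By (P1) and (P2), it suffices to show that $\Phi(cf+ve_+)-\Phi(cf)=O(n+w\Sigma)$. The increment for $e_-$ is treated symmetrically.

For $j\ge0$, let $s_j$ equal $1$ on $[-\lambda/2,\lambda/2-t)$, equal $v$ on the next interval of length $jw$, and vanish elsewhere. Let $\delta_j=\Phi(s_{j+1})-\Phi(s_j)$. By \eqref{eq:edge}, $s_q\le cf$, so the increment in question is at most $\delta_q$.

Translating $s_{j+1}$ to the left by $w$ gives a function that dominates $s_j$ and has the same right endpoint. By (P2) and (P3), $\delta_{j+1}\le\delta_j$. Therefore
\[
q\delta_q\le\Phi(s_q)-\Phi(s_0)\le n\log v+\Phi(\mathbf{1}_{[-\lambda/2,\lambda/2]})-\Phi(\mathbf{1}_{[-\lambda/2,\lambda/2-t]}).
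\]
By (P2) and (P3) again, the last difference is at most $\Phi(\mathbf{1}_{[0,(j+1)t]})-\Phi(\mathbf{1}_{[0,jt]})$ for each $0\le j<\lfloor\lambda/t\rfloor$. Averaging over $j$ and using (P4) bounds it by $2t\Sigma/\lambda$. Since $\log v\le q$, we conclude that $\delta_q\le n+2w\Sigma/\lambda$.
\end{proof}

\section{\label{app:entropy}Proof of Lemma~\ref{lem:entropy}}

We feed $U$ into an auxiliary fading channel of small Doppler width, and use the prediction error of that channel to build a density for $U$. Bounding entropy with a heavy-tailed auxiliary density follows \cite{moser}. In the frequency domain, the auxiliary channel forms shifted copies of the outputs, as in subspace methods for blind identification \cite{moulines}.

Let $U(\tau)\in\mathbb{C}^m$ be the columns of $U$. Let $b(\tau)\in\mathbb{C}^m$ have independent stationary circularly symmetric Gaussian components with spectral density $\chi_w$, independent of $U$. Define
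\[
v(\tau)=m^{-1/2}\,b(\tau)^{T}U(\tau)+\epsilon(\tau),
\]
with independent i.i.d.\ $\CN(0,1)$ noise $\epsilon$. Let $\Pi(\tau)$ be the covariance of $b(\tau)$ given $U$ and $v(1),\dots,v(\tau-1)$. It is positive definite and \emph{depends only on} $U(1),\dots,U(\tau-1)$. Let $M$ be the $n\times n$ matrix with entries $U(\tau)^T\overline{U(\tau')}/m$. Put
\begin{align*}
G(w)&=I(b;v|U)=\E\log\det(I+\Tp_{\chi_w}\circ M)=\sum_\tau\E\log\Big(1+\tfrac1mU(\tau)^T\Pi(\tau)\overline{U(\tau)}\Big),\\
L(w)&=-\sum_\tau\E\log\det\Pi(\tau)=\sum_\tau I\big(b(\tau);v(1),\dots,v(\tau-1)\,\big|\,U\big),
\end{align*}
and let $F=\E\log\det K$. Note that
\[
0\le G(w)\le\sum_\tau\E\log(1+M_{\tau\tau})=O(n\kappa).
\]

\subsubsection{Upper Bound on $G$}
We have $\E[M|X]\preceq2K$ and $\Tp_{\chi_w}\circ K=I+\Tp_{f*\chi_w}\circ B$. For small $w\ge1/m$, Jensen's inequality and Lemma~\ref{lem:broad} give
\begin{equation}\label{eq:Gup}
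G(w)\le F+O(n\log\log m+wn\kappa).
\end{equation}

\subsubsection{Predictive Bound on the Entropy}
The function
\[
u\mapsto\frac{m!}{(\pi m)^m}\,\det\Pi(\tau)\,\big(1+u^T\Pi(\tau)\bar u/m\big)^{-(m+1)}
\]
is a probability density on $\mathbb{C}^m$, determined by the columns before $\tau$. Use it to bound the entropy of $U(\tau)$ given those columns. Since $m!\ge(m/e)^m$, summing over $\tau$ yields
\begin{equation}\label{eq:hup}
h(U)\le mn\log\pi e+(m+1)G(w)+L(w).
\end{equation}
On the other hand, $h(U)\ge h(U|X)\ge mn\log\pi e+mF$. Comparing the two bounds gives
\begin{equation}\label{eq:Glow}
G(w)\ge F-\frac{L(w)+O(n\kappa)}{m}.
\end{equation}

\subsubsection{Upper Bound on $L$}
Suppose that $1/w$ is an integer and that $\ell=2/w$ divides $n$. Fix $t\in\{1,\dots,\ell\}$, and let $\phi_\tau=\pi(\tau-t)/\ell$. We may write
\[
b(\tau)=b'(\tau)\cos\phi_\tau+b''(\tau)\sin\phi_\tau,
\]
where $b'$ and $b''$ are independent with spectral density $\chi_{w/2}$. The covariances agree because $\cos(\pi x/2)\sinc(x/2)=\sinc x$.

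Let $\mathcal{G}_t$ be the set of slots congruent to $t$ modulo $\ell$. On this set $b(\tau)=\pm b'(\tau)$, and these samples are mutually independent. Hence
\[
G(w)=I(b';v|U)+I(b'';v|b',U)\ge\sum_{\tau\in\mathcal{G}_t}I(b(\tau);v|U)+\E\log\det(I+DM'D),
\]
where $D=\operatorname{diag}(\sin\phi_\tau)$ and $M'=\Tp_{\chi_{w/2}}\circ M$.

Let the subscript $0$ denote restriction to the slots outside $\mathcal{G}_t$. Since $D$ vanishes on $\mathcal{G}_t$ and $D_0^2\preceq I$,
\[
\det(I+DM'D)\ge(\det D_0)^2\det(I+M'_0)\ge 2^{-2n}\,\frac{\det(I+M')}{\prod_{\tau\in\mathcal{G}_t}(1+M_{\tau\tau})}.
\]
The last step uses $\prod_{j=1}^{\ell-1}\sin(\pi j/\ell)=\ell\,2^{1-\ell}$ and Fischer's inequality. Now sum over $t$, so that each slot is counted once. Since $\sum_\tau I(b(\tau);v|U)\ge L(w)$, we obtain
\begin{equation}\label{eq:L}
L(w)\le\frac2w\big[G(w)-G(w/2)+2n\big]+O(n\kappa).
\end{equation}

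\subsubsection{Iteration over the Doppler Width}
Let $w_0$ be the power of $1/2$ with $2^k\le mw_0<2^{k+1}$. Put $w_j=2^jw_0$ and $L_j=L(w_j)$ for $0\le j\le k$. All these widths lie between $1/m$ and $2\cdot4^k/m$, and the latter tends to zero as $m$ grows.

From \eqref{eq:L}, $L_0=O(mn\kappa)$. For $j\ge1$, substitute \eqref{eq:Gup} at $w_j$ and \eqref{eq:Glow} at $w_{j-1}$ in \eqref{eq:L}. This gives
\[
L_j\le\frac{L_{j-1}}{mw_{j-1}}+O(mn\log\log m+n\kappa),
\]
with a constant that does not depend on $j$. Since $mw_{j-1}\ge2^k\ge2$ and $2^{k^2}\ge m$, after $k$ steps we have
\[
L_k=O(mn\log\log m+n\kappa).
\]
Finally, apply \eqref{eq:hup} and \eqref{eq:Gup} at $w_k$, and use $mw_k\le2\cdot4^k$. This proves \eqref{eq:entropy}. \hfill$\square$

\section{\label{app:thm}Proof of Theorem~\ref{thm}}

Part (i) is Lemma~\ref{lem:block}, and the lower bound in part (ii) follows from Lemma~\ref{lem:low}.

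For the upper bound in part (ii), cover the network by cubes of $m$ cells. The outputs of different receivers are independent given $X$, so $I(X;Y)\le\sum_\cC I(X;Y_\cC)$. The power constraint gives $\sum_i\E\tr K_i\le Nn(1+\Gamma\snr)$. Each cell lies in at most $2^d$ cubes. By Jensen's inequality, the average of $\kappa$ over the cubes is therefore at most $\log(2+2^d(1+\Gamma\snr))$. Summing \eqref{eq:cluster} and taking the limits in \eqref{eq:cap}, we obtain
\[
C(\snr)\le(1-\lambda)\,\alpha\log m+O\left(\log\log m+\frac{4^k\log\snr}{m}\right).
\]
Let $\omega=\log\log\snr$, and choose $r=\lceil2^{(\omega+3\sqrt\omega)/d}\rceil$. Then $\log m=\omega+3\sqrt\omega+O(1)$. For large $\snr$ we have $2k\le3\sqrt\omega$, and hence $4^k\log\snr\le m$. It follows that $C(\snr)\le(1-\lambda)\alpha\omega+O(\sqrt\omega)$, which completes the proof. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{wyner} A. D. Wyner, ``Shannon-theoretic approach to a Gaussian cellular multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 40, no. 6, 1994.

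\bibitem{gesbert} D. Gesbert, S. Hanly, H. Huang, S. Shamai, O. Simeone, and W. Yu, ``Multi-cell MIMO cooperative networks: A new look at interference,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 28, no. 9, 2010.

\bibitem{lha} A. Lozano, R. W. Heath, Jr., and J. G. Andrews, ``Fundamental limits of cooperation,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 9, 2013.

\bibitem{jindal} N. Jindal and A. Lozano, ``A unified treatment of optimum pilot overhead in multipath fading channels,'' \emph{IEEE Trans. Commun.}, vol. 58, no. 10, 2010.

\bibitem{morgenshtern} V. I. Morgenshtern, E. Riegler, W. Yang, G. Durisi, S. Lin, B. Sturmfels, and H. B\"olcskei, ``Capacity pre-log of noncoherent SIMO channels via Hironaka's theorem,'' arXiv:1204.2775, 2012.

\bibitem{karzand} M. Karzand and L. Zheng, ``Achievability of nonlinear degrees of freedom in correlatively changing fading channels,'' arXiv:1401.2169, 2014.

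\bibitem{zheng} L. Zheng and D. N. C. Tse, ``Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, no. 2, 2002.

\bibitem{lapidoth} A. Lapidoth, ``On the asymptotic capacity of stationary Gaussian fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, no. 2, 2005.

\bibitem{lapnet} A. Lapidoth, ``On the high-SNR capacity of noncoherent networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, no. 9, 2005.

\bibitem{etkin} R. H. Etkin and D. N. C. Tse, ``Degrees of freedom in some underspread MIMO fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, no. 4, 2006.

\bibitem{asyhari} A. T. Asyhari, T. Koch, and A. Guill\'en i F\`abregas, ``Nearest neighbor decoding and pilot-aided channel estimation for fading channels,'' arXiv:1301.1223, 2013.

\bibitem{source} D. S. Michalopoulos, N. D. Chatzidiamantis, R. Schober, and G. K. Karagiannidis, ``The diversity potential of relay selection with practical channel estimation,'' arXiv:1108.3873, 2011.

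\bibitem{koch} T. Koch and A. Lapidoth, ``On multipath fading channels at high SNR,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 12, 2010.

\bibitem{moser} A. Lapidoth and S. M. Moser, ``Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, no. 10, 2003.

\bibitem{rusek} F. Rusek, A. Lozano, and N. Jindal, ``Mutual information of IID complex Gaussian signals on block Rayleigh-faded channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 1, 2012.

\bibitem{szego} U. Grenander and G. Szeg\H{o}, \emph{Toeplitz Forms and Their Applications}. University of California Press, 1958.

\bibitem{tulino} A. M. Tulino and S. Verd\'u, ``Random matrix theory and wireless communications,'' \emph{Found. Trends Commun. Inf. Theory}, vol. 1, no. 1, 2004.

\bibitem{moulines} E. Moulines, P. Duhamel, J.-F. Cardoso, and S. Mayrargue, ``Subspace methods for the blind identification of multichannel FIR filters,'' \emph{IEEE Trans. Signal Process.}, vol. 43, no. 2, 1995.

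\end{thebibliography}
\end{document}
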